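\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=false]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\let\epsilon\varepsilon
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
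\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{Lowest $K$-types and the Baum--Connes map\\ for affine Hecke algebras of type $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We match the Plancherel decomposition of the reduced $C^*$-algebra of an affine Hecke algebra of type $\widetilde C_n$, with three independent parameters, to a filtration on the geometric side of the Baum--Connes map. Parahoric $K$-types and Plancherel summands both have an \emph{order}, which measures their Plancherel mass as a power of $q$. We prove that the $K$-types of a given order form a free resolution of the $K$-theory of the summands of that order. It follows that every irreducible tempered representation has lowest $K$-types, that these determine all of its other $K$-types, and that they single out each discrete-series representation. This is a $p$-adic counterpart of the link between the Connes--Kasparov isomorphism and Vogan's theory. It applies in particular to all unipotent representations of the $p$-adic symplectic groups.
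\end{abstract}

\section{Introduction}

Let $G$ be a reductive $p$-adic group. The $K$-theory of $C^*_r(G)$ has two quite different descriptions. The first is spectral: $C^*_r(G)$ is a direct sum of Plancherel summands, whose $K$-theory has been expressed by Clare and Crisp \cite{CC} in terms of twisted equivariant $K$-theory. The second is geometric: by the Baum--Connes conjecture \cite{BCH}, proved for these groups by Lafforgue \cite{Laf}, the $K$-theory is assembled from representations of the stabilisers of the facets of the Bruhat--Tits building. The problem of connecting the two descriptions is raised, and left open, in \cite{CC}. In this paper we ask which representations of the stabilisers account for which Plancherel summands, and we answer this question for the affine Hecke algebras of type $\widetilde C_n$.

For a real reductive group the answer is supplied by Vogan's lowest $K$-types \cite{Vog}. Bradd, Higson and Yuncken \cite{BHY} use them to filter the reduced $C^*$-algebra, and relate Vogan's theorem to the Connes--Kasparov isomorphism. A $p$-adic version must take a different form, because there are several maximal compact subgroups, and their representations are tied together by induction from smaller parahoric subgroups. One should therefore attach to the spectral data a \emph{complex} of $K$-types, and not a single $K$-type.

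Here is how this works for the Iwahori-spherical representations of $G=\Sp_4(F)$. Let $q$ be the order of the residue field, and give an Iwahori subgroup volume one. If $\rho$ is an irreducible representation of a parahoric subgroup $K$ with an Iwahori-fixed vector, then $\dim\rho/\operatorname{vol}(K)$ is a rational function of $q$ of some degree $-a$. We call $a$ the order of $\rho$. Counting these representations over the faces of a chamber gives the following table.
\begin{center}
\def\arraystretch{1.15}
\begin{tabular}{l|cccc}
order & $0$ & $1$ & $2$ & $4$\\ \hline
the chamber & $1$ & $0$ & $0$ & $0$\\
the three edges & $3$ & $3$ & $0$ & $0$\\
the three vertices & $3$ & $8$ & $1$ & $2$\\ \hline
alternating sum & $1$ & $5$ & $1$ & $2$
\end{tabular}
\end{center}
The Plancherel density on each summand is likewise of size $q^{-a}$ for some $a$. For the spherical principal series we have $a=4$, and the $K$-theory of that summand was found in \cite{CC} to be $\Z^2$. This is the last entry in the table. Our theorem says that each column computes the $K$-theory of the summands of the corresponding order.

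In general, let $A$ be the reduced $C^*$-algebra of the Hecke algebra of type $\widetilde C_n$ with parameters $q^{k_0},q,\dots,q,q^{k_1}$, where $q>1$ and $k_0,k_1\geq 0$ are real numbers. Let $A_a$ be the sum of the Plancherel summands of order $a$. Let $C^a_d$ be the free abelian group on the $K$-types of order $a$ that live on the $d$-dimensional faces of the chamber. These groups form a complex under truncated induction.

\begin{theorem*}[Theorem \ref{thm:main}]
For every $a$ we have $K_1(A_a)=0$, and the assembly map gives an exact sequence
\[
0\to C^a_n\to\cdots\to C^a_1\to C^a_0\to K_0(A_a)\to 0 .
\]
\end{theorem*}

Thus the Baum--Connes isomorphism holds separately in each order, over the integers. The $K$-types of a tempered representation of order $a$ all have order at most $a$, and we call those of order exactly $a$ its lowest $K$-types. The theorem implies that lowest $K$-types exist, that their multiplicities determine all other multiplicities, and that a discrete-series representation is characterised by them (Corollary \ref{cor:LKT}). The unipotent representations of $\Sp_{2N}(F)$ are all governed by the algebras considered here, so we obtain a corresponding theorem for these groups (Corollary \ref{cor:Sp}).

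The proof goes by way of irrational values of $k_0$ and $k_1$. For these values we identify the homology of the $K$-type complexes with the free abelian group on an explicit set of sequences, which we call paths. A second reading of the same paths enumerates the Plancherel summands. The central computation is that the two readings assign the same order to each path. We then pass to arbitrary parameters by a limiting argument.

Our results fall short of a theory for all reductive groups. Every Bernstein block is governed by a twisted extended affine Hecke algebra \cite{Nie}, and for classical groups the building blocks are the algebras studied here together with those of the general linear groups \cite{Hei,AMS}. We expect the theorem to have an analogue for every block, but we prove nothing about other root data. Nor do we prove a multiplicity-one statement like Vogan's.

Section \ref{sec:chamber} treats the geometric side and Section \ref{sec:spectral} the spectral side. The main theorem and its consequences are proved in Section \ref{sec:K}, and Section \ref{sec:examples} applies them to symplectic groups.

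We end this introduction with the closest earlier work. For $\GL_n$, see the proof of the Baum--Connes conjecture in \cite{BHP} and the $K$-types for tempered components in \cite{SZ}. For equal parameters, the existence of lowest $K$-types is closely related to Lusztig's theorem that each two-sided cell meets a finite parabolic subgroup \cite{LusCells}. Extremal constituents of parahoric restrictions of unipotent representations have been studied in connection with wave-front sets by Waldspurger \cite{Wal} and by Ciubotaru, Mason-Brown and Okada \cite{CMO}. The pairing between $K$-types and representations, without the filtration, is the subject of Ciubotaru and He's theory of the rigid cocentre \cite{CH}, whose relation to the asymptotic Hecke algebra is studied in \cite{Daw}. What is new here, as far as we know, is the exactness of the graded complexes and their identification with the $K$-theory of the summands. Three of our methods are borrowed. Deformation to generic parameters is due to Opdam and Solleveld \cite{OS}. Leading terms of generic degrees and formal degrees are compared in \cite{CKK}. The addition of symbols is modelled on Lusztig's computations with truncated induction \cite{LusBook,LusUnip}.

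\section{The chamber complex and its filtration}\label{sec:chamber}

\subsection{Basic definitions}

Fix $n\geq1$, and let $W=\Z^n\rtimes W_0$ be the affine Weyl group of type $\widetilde C_n$. Its simple reflections are $S=\{s_0,\dots,s_n\}$, and $W_0=\langle s_1,\dots,s_n\rangle$ is the group of signed permutations. Given $q>1$ and $k=(k_0,k_1)\in[0,\infty)^2$, put
\[
q(s_0)=q^{k_0},\qquad q(s_i)=q\quad(0<i<n),\qquad q(s_n)=q^{k_1}.
\]
Let $H=H_n(q,k)$ be the Hecke algebra with basis $T_w$ and quadratic relations $(T_s-q(s))(T_s+1)=0$. It has an involution $T_w^*=T_{w^{-1}}$ and a positive trace $\tau(T_w)=\delta_{w,1}$. Its norm closure in the regular representation is denoted by $A$. We say that $k$ is \emph{generic} if $1,k_0,k_1$ are linearly independent over $\Q$.

For $J\subsetneq S$ the subalgebra $H_J$ spanned by the $T_w$ with $w\in W_J$ is a finite-dimensional $C^*$-algebra. Its irreducible characters and central idempotents vary continuously with the parameters, down to $q=1$. We use this to identify $\Irr(H_J)$ with $\Irr(W_J)$, compatibly with induction and restriction.

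\begin{definition}
A \emph{$K$-type} is a pair $(J,E)$ with $J\subsetneq S$ and $E\in\Irr(H_J)$. It is a \emph{vertex $K$-type} if $|S\setminus J|=1$. We write $p_E\in H_J$ for a minimal projection corresponding to $E$, and define the \emph{order} of $E$ by
\[
a(E)=-\lim_{q\to\infty}\log_q\tau(p_E),
\]
where $k$ is held fixed.
\end{definition}

The number $\tau(p_E)$ is the reciprocal of the Schur element of $E$. Replacing $q$ by $q^{-1}$ exchanges the Schur elements of $E$ and $E\otimes\sgn$, so $a(E)$ is Lusztig's $\mathbf a$-invariant of $E\otimes\sgn$. The product formulas for Schur elements \cite[\S10.5]{GP} show that $a(E)$ is a continuous function of $k$.

The \emph{chamber complex} has terms
\[
C_d=\bigoplus_{|S\setminus J|=d+1}\Z[\Irr(H_J)].
\]
If $S\setminus J=\{s_{i_0},\dots,s_{i_d}\}$ with $i_0<\dots<i_d$, the differential on the $J$-summand is the sum over $r$ of $(-1)^r$ times induction to $J\cup\{s_{i_r}\}$. This complex does not depend on $q$ or $k$. The rule $E\mapsto[p_E]$ vanishes on boundaries, and so defines the \emph{assembly map}
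\[
\mu:H_0(C)\to K_0(A).
\]

If $E'$ occurs in the representation induced from $E$, then $p_{E'}$ is equivalent to a subprojection of $p_E$, and so $a(E')\geq a(E)$. Hence the $K$-types of order at least $a$ span a subcomplex $C^{\geq a}$. We define $C^{>a}$ similarly, and put
\[
C^a=C^{\geq a}/C^{>a},\qquad \gr C=\bigoplus_a C^a.
\]

\subsection{Symbols}

We label each $E$ by the usual label of $E\otimes\sgn$. Thus representations of $S_m$ are labelled by partitions, with $(1^m)$ labelling the trivial representation. Representations of the Weyl group $B_j$ are labelled by bipartitions, with $((j),\emptyset)$ labelling the sign representation. For a partition $\lambda$ the order is $\sum_i(i-1)\lambda_i$.

Consider $B_j$ with parameters $q^\kappa,q,\dots,q$. The \emph{symbol} of a bipartition $(\alpha,\beta)$ is the sequence $z_1\geq z_2\geq\cdots$ obtained by arranging the numbers
\[
\alpha_i-i+\tfrac12+\tfrac\kappa2\quad\text{and}\quad \beta_i-i+\tfrac12-\tfrac\kappa2\qquad(i\geq1)
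\]
in decreasing order. Let $z^\emptyset$ be the symbol of the empty bipartition. Then $z_i=z_i^\emptyset$ for large $i$, and
\begin{equation}\label{eq:a-symbol}
|\alpha|+|\beta|=\sum_i(z_i-z_i^\emptyset),\qquad a(\alpha,\beta)=\sum_i(i-1)(z_i-z_i^\emptyset).
\end{equation}
The second formula is a restatement of \cite[Proposition 22.14]{LusBook} for rational $\kappa>0$, and holds for all $\kappa\geq0$ by continuity.

Let $\Lambda=\bigoplus_m\Z[\Irr S_m]$, a commutative ring under induction. Let $R^\kappa=\bigoplus_j\Z[\Irr B_j]$, a $\Lambda$-module under induction from $B_j\times S_m$ to $B_{j+m}$. Both are filtered by order, and we write $\gr\Lambda$ and $\gr R^\kappa$ for the associated graded objects.

Suppose now that $\kappa$ is irrational. Each $z\in\frac12\pm\frac\kappa2+\Z$ has a well-defined sign $\epsilon(z)=\pm1$. The symbols are exactly the strictly decreasing sequences of such numbers that satisfy
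\begin{equation}\label{eq:symbol-conditions}
z_i=z^\emptyset_i\ \text{ for large }i,\qquad \sum_i\big(\epsilon(z_i)-\epsilon(z_i^\emptyset)\big)=0.
\end{equation}
Write
\begin{equation}\label{eq:u}
\kappa=\lfloor\kappa\rfloor+\tfrac12+2u,\quad\text{so that }|u|<\tfrac14,\qquad\text{and put }\hat z=z-\epsilon(z)u.
\end{equation}
The map $z\mapsto\hat z$ is an increasing bijection onto $\frac14+\frac12\Z$. Two numbers have the same sign if and only if their images differ by an integer. So a sequence is strictly decreasing if and only if
\begin{equation}\label{eq:gaps}
\hat z_i-\hat z_{i+1}=v_i+\begin{cases}1&\text{if }\epsilon(z_i)=\epsilon(z_{i+1}),\\ \frac12&\text{otherwise,}\end{cases}
\end{equation}
with integers $v_i\geq0$. For $z^\emptyset$ every $v_i$ is zero. A symbol is therefore determined by its sequence of signs and by the finitely supported sequence $(v_i)$, and the latter can be chosen arbitrarily.

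\begin{lemma}\label{lem:free}
The ring $\gr\Lambda$ is the polynomial ring on the elements $e_m=(1^m)$, $m\geq1$. If $\kappa$ is irrational, then $e_m$ acts on $\gr R^\kappa$ by adding $1$ to the first $m$ entries of each symbol, and $\gr R^\kappa$ is a free $\gr\Lambda$-module.
\end{lemma}

\begin{proof}
By Pieri's rule, $e_m\cdot z$ is the sum of the symbols $z'$ that are obtained by adding $1$ to $m$ different entries of $z$ and reordering. Each such $z'$ satisfies
\[
\sum_{i\leq r}z'_i\leq\sum_{i\leq r}z_i+\min(r,m)\qquad(r\geq1).
\]
Equality holds for all $r$ if the first $m$ entries were chosen. Otherwise the inequality is strict for $r=m$, because $z$ is strictly decreasing. By \eqref{eq:a-symbol} we have $a(z')=\sum_{r\geq1}\sum_{i>r}(z'_i-z^\emptyset_i)$. So the first choice has order $a(z)+a(e_m)$, and all other choices have larger order. Adding $1$ to the first $m$ entries preserves the signs, increases $v_m$ by one, and fixes the other $v_i$. The same argument for partitions shows that $e_m\cdot\lambda=\lambda+(1^m)$ in $\gr\Lambda$, which gives the first assertion. The symbols with $v=0$ then form a basis of $\gr R^\kappa$.
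\end{proof}

\subsection{Paths}

In this subsection $k$ is generic. Define $u_0,u_1$ from $k_0,k_1$ as in \eqref{eq:u}, and let
\[
\cL=\bigsqcup_{\epsilon,\epsilon'=\pm1}\Big(\tfrac12+\tfrac12(\epsilon k_0+\epsilon'k_1)+\Z\Big).
\]
Each $x\in\cL$ has a pair of signs $(\epsilon,\epsilon')$, and a \emph{level}
\[
\ell(x)=2(x-\epsilon u_0-\epsilon'u_1)\in\Z.
\]
Changing one of the two signs changes the parity of the level. So there are exactly two elements of each level $\ell$, and they differ in both signs. They are
\[
x_\ell=\tfrac\ell2+r_\ell\qquad\text{and}\qquad\bar x_\ell=\tfrac\ell2-r_\ell,
\]
where $r_\ell$ depends only on the parity of $\ell$, and $\{r_0,r_1\}=\{|u_0+u_1|,|u_0-u_1|\}$. We have
\begin{equation}\label{eq:r}
r_0,r_1>0,\qquad r_0+r_1<\tfrac12,\qquad\text{and hence}\qquad \bar x_\ell<x_\ell<\bar x_{\ell+1}.
\end{equation}

\begin{definition}
A \emph{path} is a sequence $w=(w_i)_{i\geq1}$ in $\cL$ whose levels are weakly decreasing and eventually zero, and in which no two consecutive terms are equal.
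\end{definition}

Given symbols $z$ and $z'$ for the parameters $k_0$ and $k_1$ respectively, we set
\begin{equation}\label{eq:w}
w_i=z_i+z_i'+i-\tfrac12 .
\end{equation}
The signs of $w_i$ are $\epsilon(z_i)$ and $\epsilon(z'_i)$. Let $w^\emptyset$ be the sequence obtained from the two empty bipartitions. We say that a path $w$ has \emph{size} $n\in\Z$ if $w_i=w_i^\emptyset$ for large $i$ and $\sum_i(w_i-w_i^\emptyset)=n$. In that case we put
\[
a(w)=\sum_i(i-1)(w_i-w_i^\emptyset).
\]

\begin{lemma}\label{lem:paths}
The sequences \eqref{eq:w} that come from pairs of bipartitions of total size $n$ are exactly the paths of size $n$. Two pairs $(z,z')$ give the same path if and only if they have the same signs and the same sums $v_i+v_i'$.
\end{lemma}

\begin{proof}
Let $f_i\in\{0,1,2\}$ be the number of signs that change from $w_i$ to $w_{i+1}$. By \eqref{eq:gaps},
\begin{equation}\label{eq:levels}
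\ell(w_i)-\ell(w_{i+1})=2-f_i+2(v_i+v_i').
\end{equation}
For any sequence in $\cL$ the left-hand side has the same parity as $f_i$. It can therefore be written in the form \eqref{eq:levels}, with $v_i,v_i'\geq0$, if and only if it is nonnegative and $w_i\neq w_{i+1}$.

For large $i$ the signs of $z^\emptyset$ alternate, and $z_i^\emptyset+z_{i+1}^\emptyset=-i$. Hence $w_i^\emptyset+w_{i+1}^\emptyset=0$. These two terms have the same level by \eqref{eq:levels}, so that level is zero. Thus \eqref{eq:w} is always a path, and its size is given by \eqref{eq:a-symbol}.

Conversely, let $w$ be a path of size $n$. Since $k$ is generic and $\sum_i(w_i-w_i^\emptyset)$ is rational, both sequences of signs of $w$ satisfy the second condition in \eqref{eq:symbol-conditions}. Solving \eqref{eq:levels} for $v$ and $v'$ produces symbols $z,z'$. The resulting sequence \eqref{eq:w} has the same consecutive differences as $w$ and agrees with it eventually, so it equals $w$. The last assertion is clear from \eqref{eq:levels}.
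\end{proof}

\begin{proposition}\label{prop:generic-homology}
If $k$ is generic then $H_d(C^a)=0$ for $d>0$, and $H_0(C^a)$ is the free abelian group on the paths $w$ of size $n$ with $a(w)=a$.
\end{proposition}

\begin{proof}
If $S\setminus J=\{s_{i_0},\dots,s_{i_d}\}$ then
\[
W_J=B_{i_0}\times S_{i_1-i_0}\times\dots\times S_{i_d-i_{d-1}}\times B_{n-i_d},
\]
and order is additive over the factors. So $\gr C$ is the part of total size $n$ in the normalised bar complex that computes $\Tor^{\gr\Lambda}_*(\gr R^{k_0},\gr R^{k_1})$. By Lemma \ref{lem:free} the higher $\Tor$ groups vanish. By the same lemma, the tensor product has a basis indexed by the two sequences of signs together with $v+v'$. Now apply Lemma \ref{lem:paths} and \eqref{eq:a-symbol}.
\end{proof}

\section{\texorpdfstring{The reduced $C^*$-algebra}{The reduced C*-algebra}}\label{sec:spectral}

\subsection{Background on the Plancherel theorem}

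Here $k$ is arbitrary. Let $\theta_x$, for $x\in\Z^n$, be the Bernstein elements of $H$. The centre of $H$ consists of the $W_0$-invariant elements of their span, so a central character is a $W_0$-orbit in $(\C^\times)^n$. Irreducible modules have dimension at most $|W_0|$. A finite-dimensional module is \emph{tempered} if, for each dominant $x$, all eigenvalues of $\theta_x$ have modulus at most one. Put
\[
m_\pm=\tfrac12(k_1\pm k_0),\qquad q(w_0)=q^{n(n-1)+nk_1},
\]
and consider Macdonald's function
\[
c(t)=\prod_{i<j}\prod_{\pm}\frac{1-q^{-1}t_i^{-1}t_j^{\pm1}}{1-t_i^{-1}t_j^{\pm1}}\ \prod_i\frac{(1-q^{-m_+}t_i^{-1})(1+q^{-m_-}t_i^{-1})}{1-t_i^{-2}}.
\]
The \emph{content} of the box in row $i$ and column $j$ of a Young diagram is $j-i$.

\begin{theorem}[Opdam, Delorme--Opdam, Opdam--Solleveld]\label{thm:background}\leavevmode
\begin{enumerate}[\rm(1)]
\item The irreducible representations of $A$ are the irreducible tempered $H$-modules. The algebra $A$ is a finite direct sum of unital $C^*$-algebras, its \emph{Plancherel summands}. These are indexed by equivalence classes of pairs $(P,\delta)$, where $P\subseteq\{s_1,\dots,s_n\}$ and $\delta$ is a discrete-series representation of the corresponding semisimple affine Hecke algebra. The irreducible representations of the summand are the constituents of the induced representations $\pi(P,\delta,\xi)$, with $\xi$ in a compact torus $T^P$.
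\item The central character of $\pi(P,\delta,\xi)$ is represented by $t=\xi\, s\,q^\nu$, where $s$ is unitary and $\nu\in\R^n$, and $s,\nu$ depend only on $(P,\delta)$.
\item As $q$ varies in $(1,\infty)$ with $k$ fixed, the character of $\delta$ moves in a continuous family of discrete-series characters with $s$ and $\nu$ constant. There are numbers $\gamma_\delta>0$, independent of $q$, such that
\[
\tau(h)=\sum_{(P,\delta)}\gamma_\delta\int_{T^P}\frac{\tr\pi(P,\delta,\xi)(h)}{\big|q(w_0)\,c(t)\,c(t^{-1})\big|'}\,d\xi\qquad(h\in H).
\]
The prime means that we omit from the numerators and denominators of $c(t)$ and $c(t^{-1})$ those factors that vanish identically in $\xi$.
\item Suppose that $k$ is generic. For each pair of partitions $(\lambda^+,\lambda^-)$ of total size $n$ there is a discrete-series representation of $H$ whose central character has coordinates $q^{m_++j}$ and $-q^{m_-+j}$, where $j$ runs over the contents of the boxes of $\lambda^+$ and of $\lambda^-$, respectively.
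\end{enumerate}
\end{theorem}

For (1) and (2) see \cite{Opd} and \cite[Section 5]{DO}. Part (3) combines \cite[Theorem 4.43]{Opd} with the product formula for formal degrees and its behaviour under scaling of the parameters; see \cite[Sections 3 and 5]{Opd} and \cite[Section 5]{OS}. Part (4) is contained in the classification in \cite{OS}; see also \cite{CO}.

\subsection{The order of a Plancherel summand}

We write $x_+=\max(x,0)$.

\begin{definition}
For $\nu\in\R^n$ let
\begin{equation}\label{eq:a-nu}
a(\nu)=\sum_{i<j}\sum_\pm\big(1-|\nu_i\pm\nu_j|\big)_+\;+\;\sum_i\sum_\pm\big(|m_\pm|-|\nu_i|\big)_+ .
\end{equation}
The \emph{order} of a Plancherel summand, and of each of its irreducible representations, is $a(\nu)$ with $\nu$ as in Theorem \ref{thm:background}(2). We let $A_a$ be the direct sum of the summands of order $a$, and we define $A_{\geq a}$ and $A_{>a}$ accordingly.
\end{definition}

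\begin{lemma}\label{lem:density}
For almost every $\xi\in T^P$, the quantity $q^{-a(\nu)}|q(w_0)c(t)c(t^{-1})|'$ has a finite positive limit as $q\to\infty$.
\end{lemma}

\begin{proof}
Each factor has the form $1-\zeta q^x$, where $x\in\R$, and $\zeta$ has modulus one and is independent of $q$. The omitted factors have $x=0$. A retained factor with $x=0$ is nonzero for almost every $\xi$. So every factor, omitted or not, contributes $x_+$ to the exponent of $q$ in the numerator or denominator to which it belongs.

Take $i<j$ and put $y=|\nu_i\pm\nu_j|$. The corresponding factors of $c(t)c(t^{-1})$, together with one factor $q$ from $q(w_0)$, contribute
\[
1+(y-1)_+-y=(1-y)_+.
\]
Next put $y=|\nu_i|$. For every real $m$ we have $(y-m)_++(-y-m)_+=\max(y,|m|)-m$. Since $k_1=m_++m_-$, the factors attached to $i$, together with $q^{k_1}$, contribute
\[
k_1+\sum_\pm\big(\max(y,|m_\pm|)-m_\pm\big)-2y=\sum_\pm(|m_\pm|-y)_+.\qedhere
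\]
\end{proof}

\begin{proposition}\label{prop:inequality}
If a $K$-type $E$ occurs in an irreducible tempered representation of order $a$, then $a(E)\leq a$. Equivalently, $p_E\in A_{\geq a(E)}$.
\end{proposition}

\begin{proof}
Let $(P,\delta)$ index the summand to which the representation belongs. The integer $\tr\pi(P,\delta,\xi)(p_E)$ depends continuously on $(q,\xi)$, so it is at least one for all $q$ and $\xi$. Theorem \ref{thm:background}(3) gives
\[
\tau(p_E)\geq\gamma_\delta\int_{T^P}\frac{d\xi}{|q(w_0)c(t)c(t^{-1})|'} .
\]
By Lemma \ref{lem:density} and Fatou's lemma, $\liminf_{q\to\infty}q^a\tau(p_E)>0$.
\end{proof}

\subsection{Plancherel summands and paths}

Let $\cB_n$ be the set of triples of partitions $b=(\lambda^+,\lambda^-,\rho)$ of total size $n$. Let $\nu(b)\in\R^n$ have the following coordinates, in any order:
\begin{itemize}
\item $m_\pm+j$, where $j$ runs over the contents of the boxes of $\lambda^\pm$;
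\item $\frac{l-1}2,\frac{l-3}2,\dots,\frac{1-l}2$, for each part $l$ of $\rho$.
\end{itemize}

For the rest of this section $k$ is generic. Induce the tensor product of the Steinberg representations of the factors $\GL_l$, for the parts $l$ of $\rho$, with the discrete-series representation attached to $(\lambda^+,\lambda^-)$. Let $M_b$ be an irreducible constituent of the result. It is tempered, and its central character has modulus $q^{\nu(b)}$. The $W_0$-orbit of $\nu(b)$ determines $b$, because $k$ is generic and a partition is determined by its contents. So the representations $M_b$ lie in different Plancherel summands.

The aim of this subsection is to prove the following.

\begin{proposition}\label{prop:matching}
There is a bijection $b\mapsto w(b)$, from $\cB_n$ to the set of paths of size $n$, such that $a(w(b))=a(\nu(b))$.
\end{proposition}

Let $\cL_{>0}$ be the set of positive elements of $\cL$. It consists of $x_0$ and the elements of positive level. The terms of a path that have a given level $\ell$ alternate between $x_\ell$ and $\bar x_\ell$. They can therefore be written uniquely as
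\begin{equation}\label{eq:strings}
[x_\ell]\,(\bar x_\ell\,x_\ell)\cdots(\bar x_\ell\,x_\ell)\,[\bar x_\ell]\quad(\ell>0),\qquad\quad[x_0]\,(\bar x_0\,x_0)(\bar x_0\,x_0)\cdots\quad(\ell=0),
\end{equation}
where each term in square brackets may be present or absent. Let $D$ be the set of terms in square brackets that are present. Let $\rho$ be the partition with one part $\ell$ for each pair in round brackets of level $\ell>0$. This gives a bijection between all paths and all pairs $(D,\rho)$ consisting of a finite subset $D\subset\cL_{>0}$ and a partition $\rho$.

The four cosets that make up $\cL$ are $\frac12\pm m_++\Z$ and $\frac12\pm m_-+\Z$. We write $\Sigma D$ for the sum of the elements of $D$. The \emph{charge} of $D$ is the pair of integers $(c_+,c_-)$ for which $\Sigma D-c_+m_+-c_-m_-\in\Q$. Note that $|D|\equiv c_++c_-\pmod 2$.

We next attach finite sets to partitions. For an irrational number $m$ and a partition $\lambda$, let $Y=\{m+\frac12+\lambda_i-i\mid i\geq1\}$, and put
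\[
D(\lambda,m)=\{y\in Y\mid y>0\}\ \cup\ \{-y\mid y\in m+\tfrac12+\Z,\ y<0,\ y\notin Y\}.
\]
Thus $D(\emptyset,m)$ consists of the positive numbers of the form $|m|+\frac12-i$ with $i\geq1$. By the usual correspondence between partitions and Maya diagrams, the map
\[
(\lambda^+,\lambda^-)\mapsto D(\lambda^+,m_+)\cup D(\lambda^-,m_-)
\]
is a bijection onto the finite subsets of $\cL_{>0}$ whose charge is the pair of integers nearest to $(m_+,m_-)$. Let $D^\emptyset$ be the image of $(\emptyset,\emptyset)$, and let $d_\pm$ be the distance from $m_\pm$ to $\Z$.

For $y\in\R$ define a function on $(0,\infty)$ by
\[
\chi_y(t)=\one_{(y-\frac12,\,y+\frac12)}(t)+\one_{(y-\frac12,\,y+\frac12)}(-t).
\]
Suppose that we add to $\lambda$ a box of content $j$, and put $y=m+j$. One element of $Y$ moves from $y-\frac12$ to $y+\frac12$. If $|y|>\frac12$, then one element of $D(\lambda,m)$ moves from $|y|-\frac12$ to $|y|+\frac12$. If $|y|<\frac12$, then two new elements $\frac12\pm y$ appear. In both cases $\sum_{x\in D(\lambda,m)}\one_{(0,x)}$ increases by $\chi_y$. So if $b\in\cB_n$ has associated set $D$, and $\nu=\nu(b)$, then almost everywhere
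\begin{equation}\label{eq:F}
g+\sum_i\chi_{\nu_i}=\sum_{x\in D}\one_{(0,x)}+2\sum_j\one_{(0,\rho_j/2)},\qquad\text{where }g=\sum_{x\in D^\emptyset}\one_{(0,x)}.
\end{equation}
Integrating gives
\begin{equation}\label{eq:size}
\Sigma D+|\rho|=\Sigma D^\emptyset+n.
\end{equation}

\begin{lemma}\label{lem:vacuum}
We have $\{d_+,d_-\}=\{\frac12-r_0,\ r_1\}$. The path $w^\emptyset$ corresponds to $(D^\emptyset,\emptyset)$, and the paths of size $n$ correspond to the pairs $(D,\rho)$ that come from $\cB_n$.
\end{lemma}

\begin{proof}
Let $w^\emptyset$ correspond to $(D',\rho')$. Choose a large $M$ with $w_M^\emptyset=x_0$, and let $(\epsilon,\epsilon')$ be the signs of $x_0$. The signs within each bracketed pair in \eqref{eq:strings} cancel. So the charge of $D'$ is $c_\pm=\frac12(c'\pm c)$, where $c$ and $c'$ are the sums of the first $M$ signs of the empty symbols for $k_0$ and $k_1$.

In the empty symbol for $\kappa$, a long initial sum of signs equals $\lfloor\kappa\rfloor+1$ if its last sign is positive, and $\lfloor\kappa\rfloor$ otherwise. Thus $c=k_0-2u_0+\frac12\epsilon$ and $c'=k_1-2u_1+\frac12\epsilon'$, so that
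\[
c_\pm-m_\pm=\tfrac14(\epsilon'\pm\epsilon)-(u_1\pm u_0).
\]
We have $\epsilon u_0+\epsilon'u_1=x_0=r_0$. Putting $\sigma=\epsilon\epsilon'$, we find
\[
|c_\sigma-m_\sigma|=\tfrac12-r_0,\qquad |c_{-\sigma}-m_{-\sigma}|=r_1 .
\]
Both numbers are less than $\frac12$. This proves the first assertion, and shows that $D'$ and $D^\emptyset$ have the same charge.

The path corresponding to $(D,\rho)$ eventually agrees with $w^\emptyset$ if and only if $|D|\equiv|D'|\pmod2$. In that case
\[
\sum_i(w_i-w_i^\emptyset)=\Sigma D+|\rho|-\Sigma D'-|\rho'|.
\]
So the paths that have an integer size are those for which $D$ has the same charge as $D^\emptyset$, that is, those which come from triples of partitions. By \eqref{eq:size} the size of such a path differs from that of the triple by a constant. By Lemma \ref{lem:paths}, the size of a path has minimum $0$, attained only at $w^\emptyset$. The size of a triple has minimum $0$, attained only at the empty triple. The remaining assertions follow.
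\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:matching}]
Lemma \ref{lem:vacuum} provides the bijection, and we must compare the orders. Let $b$ correspond to $(D,\rho)$ and to the path $w$. Let $y_1\geq\dots\geq y_N$ be the list consisting of the elements of $D$ and two copies of each $\rho_j/2$. Put
\[
\Phi(D,\rho)=\sum_{i=1}^N(i-1)y_i+\sum_jr_{\rho_j}-\tfrac12r_0N,
\]
where $j$ runs over the nonzero parts of $\rho$. We shall show that both orders equal $\Phi(D,\rho)-\Phi(D^\emptyset,\emptyset)$.

For the path, replace each bracketed pair $(\bar x_\ell\,x_\ell)$ in \eqref{eq:strings} by $(\frac\ell2\ \frac\ell2)$. By \eqref{eq:r} the result is the sequence $y_1,\dots,y_N,0,0,\dots$. Each replacement lowers $\sum(i-1)w_i$ by $r_\ell$. So for large $M\equiv N\pmod2$ we have
\[
\sum_{i\leq M}(i-1)w_i=\Phi(D,\rho)+\tfrac12r_0M.
\]
Subtracting the same identity for $w^\emptyset$ gives the claim for $a(w)$.

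For $\nu=\nu(b)$ we use the inner product of $L^2(0,\infty)$. We have
\[
\langle\chi_x,\chi_y\rangle=\sum_\pm(1-|x\pm y|)_+,\qquad
\langle\chi_y,g\rangle=\sum_\pm\Big((|m_\pm|-|y|)_+-(d_\pm-|y|)_+\Big).
\]
To check the second formula, consider the part of $g$ that comes from $m=|m_\pm|$. Let $c$ be the integer nearest to $m$, let $d=|m-c|$, and take $y\geq0$. If $y\geq\frac12$, the contribution is
\[
\sum_{i\geq1}\min\big(1,(m-y+1-i)_+\big)=(m-y)_+.
\]
If $y<\frac12$ and $c=0$, the contribution is zero and $m=d$. If $y<\frac12$ and $c\geq1$, it is
\[
c-1+\sum_\pm\min\big(m-c+\tfrac12,\ \tfrac12\pm y\big)=m-\max(d,y).
\]
Each case agrees with the formula.

Let $f$ denote the function in \eqref{eq:F}. Expanding $\|f\|^2$ and comparing with \eqref{eq:a-nu} gives
\[
a(\nu)=\tfrac12\big(\|f\|^2-\|g\|^2-n\big)+\sum_ie(\nu_i),\qquad e(y)=\sum_\pm(d_\pm-|y|)_+-\big(\tfrac12-|y|\big)_+ .
\]
Since $f=\sum_i\one_{(0,y_i)}$, we have $\frac12\|f\|^2=\sum_i(i-\frac12)y_i$. By \eqref{eq:size}, the first term in $a(\nu)$ is therefore $\sum_i(i-1)y_i$ minus the corresponding sum for $D^\emptyset$.

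The function $e$ vanishes for $|y|\geq\frac12$. By Lemma \ref{lem:vacuum} and \eqref{eq:r},
\[
e(d_+)=e(d_-)=-r_0,\qquad e(0)=r_1-r_0 .
\]
The coordinates from $\lambda^\pm$ that have modulus less than $\frac12$ have modulus $d_\pm$. There are $\frac12(|D|-|D^\emptyset|)$ of them in all, since each creates two elements of $D$. A part of $\rho$ gives one coordinate of modulus less than $\frac12$ if it is odd, namely $0$, and none if it is even. Hence
\[
\sum_ie(\nu_i)=-\tfrac12r_0\big(|D|-|D^\emptyset|\big)+\sum_j(r_{\rho_j}-r_0)=\sum_jr_{\rho_j}-\tfrac12r_0\big(N-|D^\emptyset|\big).
\]
This gives the claim for $a(\nu)$.
\end{proof}

\section{\texorpdfstring{$K$-theory}{K-theory}}\label{sec:K}

Throughout this section $k$ is arbitrary. We put
\[
h_a=\#\{b\in\cB_n\mid a(\nu(b))=a\}.
\]

\subsection{The ungraded assembly map}

\begin{lemma}\label{lem:acyclic}
We have $H_d(C^a)=0$ for $d>0$, and $H_0(C^a)$ is free of rank $h_a$. The complexes $C$ and $C^{\geq a}$ also have no homology in positive degrees. The group $H_0(C^{\geq a})$ is a direct summand of the free abelian group $H_0(C)$, and $H_0(C^{\geq a})/H_0(C^{>a})=H_0(C^a)$.
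\end{lemma}

\begin{proof}
For generic $k$ the first sentence follows from Propositions \ref{prop:generic-homology} and \ref{prop:matching}. In general, the finitely many numbers $a(E)$ and $a(\nu(b))$ depend continuously on $k$. Choose $\eta>0$ so that their distinct values at $k$ are more than $2\eta$ apart. Choose a generic $k'$ so close to $k$ that each of them changes by less than $\eta$. If $a$ is one of the values at $k$, then the complex $C^a$ for $k$ has a finite filtration whose quotients are the complexes $C^{a'}$ for $k'$ with $|a'-a|<\eta$. Likewise $h_a$ is the sum of the corresponding numbers $h_{a'}$ for $k'$. For any other $a$, both $C^a$ and $h_a$ are zero. All of the assertions now follow from long exact homology sequences.
\end{proof}

The next proposition is a combination of known results.

\begin{proposition}\label{prop:total}
The map $\mu:H_0(C)\to K_0(A)$ is an isomorphism, and $K_1(A)=0$.
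\end{proposition}

\begin{proof}
First take $q=1$, so that $A$ is replaced by $C^*_r(W)$. The amenable group $W$ satisfies the Baum--Connes conjecture \cite{HK}. The equivariant Atiyah--Hirzebruch spectral sequence for the action of $W$ on $\R^n$ has $E^2$ page $H_*(C)$ in even rows and zero in odd rows \cite{MV}. By Lemma \ref{lem:acyclic} it is concentrated in one column. Its edge map, followed by assembly, is $E\mapsto[p_E]$. This proves the assertion for $C^*_r(W)$.

Solleveld constructs $*$-homomorphisms $\zeta_\epsilon$, for $0\leq\epsilon\leq1$, from the Schwartz algebra of $H_n(q^\epsilon,k)$ to that of $H_n(q,k)$. The map $\zeta_1$ is the identity, and $\epsilon\mapsto\zeta_\epsilon(T_w)$ is continuous for each $w$ \cite[Theorem 4.4.2]{Sol1}. He also proves that $\zeta_0$ induces an isomorphism $K_*(C^*_r(W))\to K_*(A)$ \cite[Theorem 2.2]{Sol2}. Choose $p_E(q^\epsilon)$ continuously in $\epsilon$. Then $\zeta_\epsilon(p_E(q^\epsilon))$ is a continuous path of projections in $A$, so Solleveld's isomorphism carries $[p_E]$ to $[p_E]$.
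\end{proof}

\subsection{The graded assembly map}

A finite-dimensional representation $M$ of $A$ defines a homomorphism $K_0(A)\to\Z$. It sends $[p_E]$ to the multiplicity $[M:E]$ of $E$ in $M$.

\begin{lemma}\label{lem:limits}
There are finite-dimensional representations $M_b$ of $A$, for $b\in\cB_n$, that are linearly independent as functionals on $K_0(A)$, and such that $M_b$ factors through $A_{a(\nu(b))}$.
\end{lemma}

\begin{proof}
For generic $k$ we take the representations defined before Proposition \ref{prop:matching}. They lie in different summands, so evaluation on the units of those summands shows that they are independent.

In general, choose generic parameters $k^{(j)}\to k$, and let $M_b^{(j)}$ be the corresponding representations. Their dimensions are at most $|W_0|$, and the generators $T_s$ act by self-adjoint matrices of norm at most $q(s)$. After passing to a subsequence, we may assume that for each $b$ the dimension is constant and these matrices converge. The limit $M_b$ is a $*$-representation of $H_n(q,k)$, and hence is semisimple.

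The matrices of the elements $\theta_x$ converge too. So $M_b$ is tempered, and it has a central character of modulus $q^{\nu(b)}$. By Theorem \ref{thm:background} it is a representation of $A_{a(\nu(b))}$. The central idempotents of each $H_J$ vary continuously, so $[M_b:E]=[M_b^{(j)}:E]$ for all $E$ once $j$ is large. By Proposition \ref{prop:total} for $k^{(j)}$, these multiplicity vectors are linearly independent.
\end{proof}

\begin{theorem}\label{thm:main}
Let $q>1$ and $k_0,k_1\geq0$. For every $a\in\R$ the assembly map restricts to an isomorphism $H_0(C^{\geq a})\to K_0(A_{\geq a})$. We have $K_1(A_a)=0$, and the sequence
\[
0\to C^a_n\to\cdots\to C^a_1\to C^a_0\to K_0(A_a)\to0
\]
is exact, where the last map sends $E$ to the class of the component of $p_E$ in $A_a$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:limits} gives $\rank K_0(A_a)\geq h_a$ for each $a$. By Lemma \ref{lem:acyclic} and Proposition \ref{prop:total}, the group $K_0(A)=\bigoplus_aK_0(A_a)$ is free of rank $\sum_ah_a$. So $\rank K_0(A_a)=h_a$ for each $a$.

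By Proposition \ref{prop:inequality}, $\mu$ maps $H_0(C^{\geq a})$ into $K_0(A_{\geq a})$. These two groups have the same rank, and the image of the first is a direct summand of $K_0(A)$. The quotient $K_0(A_{\geq a})/\mu H_0(C^{\geq a})$ is thus both finite and torsion-free, so it is zero. Only finitely many orders occur, so the same holds with $>a$ in place of $\geq a$. Taking quotients gives $H_0(C^a)\cong K_0(A_a)$. The remaining assertions are contained in Lemma \ref{lem:acyclic} and Proposition \ref{prop:total}.
\end{proof}

\subsection{\texorpdfstring{Lowest $K$-types}{Lowest K-types}}

\begin{definition}
The \emph{lowest $K$-types} of an irreducible tempered representation are the vertex $K$-types of largest order that occur in it.
\end{definition}

These are the $K$-types whose mass $\tau(p_E)$ has the lowest degree in $q$. The definition refers only to the restrictions of the representation to the finite Hecke algebras.

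\begin{corollary}\label{cor:LKT}
Let $\pi$ and $\pi'$ be irreducible tempered representations of $H$.
\begin{enumerate}[\rm(1)]
\item The order of the lowest $K$-types of $\pi$ equals the order of $\pi$.
\item If $\pi$ and $\pi'$ have the same lowest $K$-types with the same multiplicities, then $[\pi:E]=[\pi':E]$ for every $K$-type $E$, and $\pi$ and $\pi'$ belong to the same Plancherel summand. In particular, if $\pi$ is in the discrete series then $\pi'\cong\pi$.
\item A rational-valued function on the vertex $K$-types of order $a$ is the multiplicity function of a rational combination of tempered representations of order $a$ if and only if it vanishes on the image of $C_1^a\to C_0^a$.
\item Each discrete-series representation $\delta$ of order $a$ has a pseudo-coefficient of the form $\sum n_Ep_E$, with $n_E\in\Z$, in which every $E$ has order at least $a$.
\end{enumerate}
\end{corollary}

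\begin{proof}
If $\pi$ has order $a$, it defines a nonzero functional on $K_0(A_a)$. This group is generated by the vertex $K$-types of order $a$, so one of them occurs in $\pi$. Together with Proposition \ref{prop:inequality}, this proves (1).

In the situation of (2), the two representations have the same order by (1). They define the same functional on $K_0(A_a)$, and hence on $K_0(A)$. Evaluate this functional on the classes $[p_E]$ and on the units of the summands. The summand of a discrete-series representation is a matrix algebra, which gives the last assertion of (2).

For (3), the functions that vanish on the image of $C_1^a$ form the space $\Hom(K_0(A_a),\Q)$. It has dimension $h_a$, so by Lemma \ref{lem:limits} it is spanned by representations of $A_a$.

For (4), use Theorem \ref{thm:main} to write the class of a minimal projection in the summand of $\delta$ as $\sum n_E[p_E]$ with $a(E)\geq a$. Then $\sum n_Ep_E$ has trace $1$ in $\delta$, and trace $0$ in every other irreducible tempered representation.
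\end{proof}

Part (4) may be compared with the Euler--Poincar\'e pseudo-coefficient of $\delta$. That one is built from the $K$-types which occur in $\delta$, and these have order \emph{at most} $a$.

\begin{remark}
Taking Euler characteristics in Theorem \ref{thm:main} gives
\[
\rank K_0(A_a)=\sum_{J\subsetneq S}(-1)^{n-|J|}\,\#\{E\in\Irr(H_J)\mid a(E)=a\}.
\]
Tensoring with the sign character shows that $a(E)$ may be replaced here by Lusztig's $\mathbf a(E)$. In a finite group of Lie type, $\mathbf a(E)$ records the power of $q$ in a character degree. So the identity has the same shape as Dade's conjecture for finite groups \cite{Dade}, which counts characters of a given defect by an alternating sum over stabilisers.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{\texorpdfstring{Unipotent representations of $\Sp_{2N}(F)$}{Unipotent representations of Sp(2N,F)}}

Let $F$ be a nonarchimedean local field with residue field of order $q$, and let $G=\Sp_{2N}(F)$. Fix a chamber in the building, and give its stabiliser volume one. A \emph{unipotent $K$-type} is a representation $\rho$ of the parahoric subgroup $K$ of a face of this chamber, inflated from an irreducible unipotent representation of the reductive quotient of $K$. These span a subcomplex of the chamber complex of $G$ defined in \cite[Section 6]{BCH}. The quantity $\dim\rho/\operatorname{vol}(K)$ is a rational function of $q$, and we define the order of $\rho$ to be minus its degree.

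The unipotent Bernstein blocks of $G$ are indexed by the pairs of integers $d,e\geq0$ for which $n=N-d(d+1)-e(e+1)$ is nonnegative. Such a block has a type $(K_0,\sigma)$, where $\sigma$ is the cuspidal unipotent representation of the finite group $\Sp_{2d(d+1)}\times\GL_1^n\times\Sp_{2e(e+1)}$. Its Hecke algebra is $H_n(q,(2d+1,2e+1))$, or $\C$ if $n=0$ \cite{Mor,LusClass}. The block of $C^*_r(G)$ is Morita equivalent to $A$, and the Plancherel measures differ by the factor $\dim\sigma/\operatorname{vol}(K_0)$ \cite{BHK}. By Lemma \ref{lem:density}, the Plancherel density of $G$ on each summand of this block is therefore of size $q^{-a}$ for some $a$. We call this $a$ the order of the summand.

\begin{corollary}\label{cor:Sp}
Let $C^*_r(G)_a$ be the sum of the unipotent Plancherel summands of order $a$. Then $K_1(C^*_r(G)_a)=0$. The unipotent $K$-types of order $a$, under truncated parahoric induction, form a free resolution of $K_0(C^*_r(G)_a)$.
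\end{corollary}

\begin{proof}
Harish-Chandra theory for the finite reductive quotients splits the complex of unipotent $K$-types into the complexes $C$ for the various pairs $(d,e)$. If $(K,\rho)$ corresponds to $(J,E)$, then the representation compactly induced from $\rho$ corresponds to the projective module defined by $p_E$, and
\[
\frac{\dim\rho}{\operatorname{vol}(K)}=\frac{\dim\sigma}{\operatorname{vol}(K_0)}\,\tau(p_E).
\]
So within each block the orders of $K$-types and of summands are shifted by the same constant. Now apply Theorem \ref{thm:main}; the case $n=0$ is immediate.
\end{proof}

\subsection{The spherical principal series}

Take $k=(1,1)$, which gives the Iwahori block of $\Sp_{2n}(F)$. By \eqref{eq:a-nu} we have $a(\nu)\leq n^2$, with equality only for $\nu=0$. So $A_{n^2}$ is the summand of the unramified unitary principal series. The only $K$-types of order $n^2$ are the trivial representations of the two standard hyperspecial subgroups. Hence $K_0(A_{n^2})\cong\Z^2$ for every $n$, with a basis given by the averaging projections of these two subgroups.

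\subsection{\texorpdfstring{$\Sp_4(F)$}{Sp(4,F)}}

For $n=2$ and $k=(1,1)$ we have $m_+=1$ and $m_-=0$. The nine elements of $\cB_2$ give the following values of $\nu(b)$, up to signed permutations.
\begin{center}
\def\arraystretch{1.2}
\begin{tabular}{c|cccc}
$\nu(b)$ & $(1,2)$ & $(0,1)$ & $(\frac12,\frac12)$ & $(0,0)$\\ \hline
$a(\nu(b))$ & $0$ & $1$ & $2$ & $4$\\
number of $b$ & $1$ & $5$ & $1$ & $2$
\end{tabular}
\end{center}
This agrees with the table in the introduction.

As a second check, take $n=2$ and $k=(0,0)$. For odd residue characteristic this is the block of $\Sp_4(F)$ induced from $\chi\otimes\chi$, where $\chi$ is a ramified quadratic character \cite{Roc}. The principal-series summand is the only one of order $2$. The $K$-types of order $2$ are the one-dimensional representations on which $T_{s_1}$ acts by $q$, at the vertices $J=\{s_0,s_1\}$ and $J=\{s_1,s_2\}$. There are two at each vertex, so this summand has $K_0\cong\Z^4$ and $K_1=0$. The same groups are obtained by a blow-up computation in \cite[Section 5.4, Case 2]{CC}.

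\end{document}
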